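# A Ferrers bound in every dimension, and spanning trees of ample complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Kook, Lee and Martin proved a product formula for the weighted spanning tree enumerator of a color-shifted complex. We show that their formula is an equality case of a sharp inequality that holds for every pure balanced complex. In dimension one the inequality is Ehrenborg's Ferrers bound, proved by Ho in 2026. Equality holds exactly when the facets form an ample subset of the product of the color classes. This gives a product formula for all ample complexes, a class strictly larger than the color-shifted complexes in every dimension at least two. We also prove a lower bound whose equality case unifies the known formulas for shifted and color-shifted complexes.

## 1. Introduction

### 1.1 Notation

Let $\Delta$ be a pure $d$-dimensional simplicial complex with vertex weights $x_v>0$, and put $x^\sigma=\prod_{v\in\sigma}x_v$. Homology is integral unless stated otherwise. A *spanning tree* is a subcomplex $T$ that contains the $(d-1)$-skeleton and whose set $T_d$ of $d$-faces indexes a column basis of the boundary matrix $\partial_d$. As in [DKLM], set
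$$\hat k(\Delta)=\sum_T|\operatorname{Tors}\tilde H_{d-1}(T)|^2\prod_{\alpha\in T_d}x^\alpha .$$
Write $k(\Delta)$ for its value when all weights are $1$.

Let $V_1,\dots,V_r$ be disjoint finite sets, the color classes. A set $F\subseteq V_1\times\dots\times V_r$ is the facet set of a pure *balanced* complex $\Delta=\Delta(F)$ of dimension $d=r-1$. For $S\subseteq[r]$, let $F_S$ be the set of faces whose color set $\operatorname{col}\sigma$ is $S$, and let $\Delta_S=\Delta(F_S)$. For a face $\sigma$ and a color $q\notin\operatorname{col}\sigma$, put
$$D_q(\sigma)=\sum_{v\in V_q:\ \sigma\cup v\in\Delta}x_v .$$
Let $R(F)$ be the set of *ridges*, the faces with $r-1$ vertices. If the ridge $\rho$ misses the color $q$, write $D(\rho)=D_q(\rho)$. With unit weights this is $\deg\rho$, the number of facets containing $\rho$.

### 1.2 The best known results

The complex is *color-shifted* if each $V_q$ is linearly ordered and $F$ is an order ideal of the product. Let $O$ consist of the least vertex of each color. Duval, Kook, Lee and Martin [DKLM, Theorem 5.6], confirming a conjecture of Aalipour and Duval, proved that then
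$$\hat k(\Delta)=\prod_v x_v^{e(v)}\prod_{\rho\in R(F),\ \rho\cap O=\emptyset}D(\rho), \tag{1}$$
where $e(v)$ counts the facets that contain $v$ and meet $O\setminus\{v\}$. This includes the formula of Ehrenborg and van Willigenburg for Ferrers graphs [EW]. It also includes the top-dimensional formulas for complete colorful complexes [A, ADKLM]. An analogous formula for shifted complexes is due to Duval, Klivans and Martin [DKM].

More is known for graphs. Ho [H] proved Ehrenborg's conjecture that every connected bipartite graph $G$ with parts $V_1,V_2$ satisfies
$$k(G)\,|V_1|\,|V_2|\le\prod_v\deg v, \tag{2}$$
with equality exactly for Ferrers graphs. Cherkashin and Prozorov [CP] had shown that (2) implies its vertex-weighted form. To my knowledge, no higher-dimensional version of (2) was known, and (1) had not been extended to the classes considered below.

### 1.3 New results

To avoid homological hypotheses, we use a variant of $\hat k$:
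$$\tau(\Delta)=\sum_{T}\operatorname{tor}(T)^2\prod_{\alpha\in T_d}x^\alpha,\qquad \operatorname{tor}(T)=\prod_i|\tilde H_i(T)|^{(-1)^{d-1-i}} .$$
Here $T$ runs over the $\mathbb Q$-acyclic subcomplexes containing the $(d-1)$-skeleton. For $\Delta=\{\emptyset\}$, the only such $T$ is the void complex, and $\tau=1$.

We have $\tau(\Delta)=\hat k(\Delta)$ whenever $\tilde H_{d-1}(\Delta)$ is finite and all lower homology vanishes. Color selection preserves the Cohen–Macaulay property [S]. Hence $\tau(\Delta_S)=\hat k(\Delta_S)$ for all $S\neq\emptyset$ if $\Delta$ is Cohen–Macaulay over $\mathbb Z$, for example if it is shellable. The same holds if $\Delta$ is Cohen–Macaulay over $\mathbb Q$ and $d\le2$.

A *cube* is a set $B=B_1\times\dots\times B_r$ with $B_q\subseteq V_q$ and $1\le|B_q|\le2$. A subset $H$ of a cube *shatters* $S\subseteq[r]$ if $|H_S|=2^{|S|}$. We call $F$ **ample** if, for every cube $B$, the set $F\cap B$ shatters exactly $|F\cap B|$ sets.

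For subsets of a cube these are Lawrence's lopsided sets [L]. For general products the class was introduced, in several equivalent forms, by Chepoi and Maat [CM]. We use only the definition above. An order ideal in a cube shatters exactly the supports of its members, so color-shifted sets are ample.

**Theorem A.** *For every nonempty $F\subseteq V_1\times\dots\times V_r$ and all positive weights,*
$$\prod_{S\subseteq[r]}\tau(\Delta_S)\ \le\ \prod_{\sigma\in\Delta\setminus F}x^\sigma\prod_{\rho\in R(F)}D(\rho). \tag{3}$$
*For any given positive weights, equality holds if and only if $F$ is ample.*

In particular, every balanced complex that is Cohen–Macaulay over $\mathbb Z$ satisfies
$$\prod_{\emptyset\ne S\subseteq[r]}k(\Delta_S)\le\prod_{\rho\in R(F)}\deg\rho .$$
For $r=2$ this is (2).

Next, define
$$\Pi(\Delta)=\prod_{\sigma\in\Delta\setminus F}\Big(x^\sigma\prod_{q\notin\operatorname{col}\sigma}D_q(\sigma)\Big)^{(-1)^{r-1-|\sigma|}} .$$

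**Theorem B.** *Let $F$ be nonempty.*

1. *If $F$ is ample, then $\tilde H_i(\Delta)=0$ for $i<d$, and $\hat k(\Delta)=\Pi(\Delta)$.*
2. *$F$ is ample if and only if $\tau(\Delta_S)=\Pi(\Delta_S)$ for all $S$.*
3. *If $F_S$ is ample for all $S\ne[r]$, then $\tau(\Delta)\le\Pi(\Delta)$, with equality if and only if $F$ is ample.*

For color-shifted complexes, part 1 reduces to (1). Section 5 shows this and evaluates $\Pi$ on a family that is not color-shifted.

Section 6 contains two complements. Theorem C extends the formulas of [DKLM] to color-shifted complexes with several vertices of each color in a facet. Corollary D bounds $k(\Delta)$ itself for every pure balanced complex.

**Sources of ideas.** Lemma 2 is an abstract form of Ho's majorization argument [H]. The basic sets of Section 2 come from Garsia's work on balanced Cohen–Macaulay complexes [G]. The limiting subspaces of Section 3 follow the "least space" construction of de Boor and Ron [BR]. The use of triangularity in Section 6 is in the spirit of Klee and Stamps [KS].

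## 2. One determinant for all color-selected subcomplexes

For $\alpha,\beta\in V_1\times\dots\times V_r$, let
$$G(t)_{\alpha\beta}=\prod_{q=1}^r\Big(t+\frac{\delta_{\alpha_q\beta_q}}{x_{\alpha_q}}\Big)=\sum_{\sigma\subseteq\alpha\cap\beta}\frac{t^{\,r-|\sigma|}}{x^\sigma}.$$
Write $G(t)[F]$ for the principal submatrix indexed by $F$. Define
$$g_F(t)=\det G(t)[F]\cdot\prod_{\alpha\in F}x^\alpha,\qquad \Theta(F)=\text{the coefficient of }t^{|R(F)|}\text{ in }g_F(t).$$
We allow $F=\emptyset$ and $r=0$. In both cases there are no ridges and $g_F=\Theta(F)=1$.

Let $Z_S(F)$ be the space of vectors $z\in\mathbb R^{F_S}$ such that $\sum_{\sigma\supseteq\eta}z_\sigma=0$ for all $q\in S$ and $\eta\in F_{S\setminus q}$. When faces are oriented by increasing color, this is the space of top-dimensional cycles of $\Delta_S$. Put $Z(F)=\bigoplus_SZ_S(F)$.

**Proposition 1.** *Let $F$ be nonempty.*

*(a) The degree of $g_F$ is at most $|R(F)|$, and*
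$$\Theta(F)=\prod_{S\subseteq[r]}\tau(\Delta_S)\Big/\prod_{\sigma\in\Delta\setminus F}x^\sigma .$$

*(b) $\Theta(F)>0$ if and only if $\dim Z(F)=|F|$.*

*(c) If $\Theta(F)$, as a Laurent polynomial in the weights, has a coefficient equal to $1$, then $\tilde H_i(\Delta)=0$ for all $i<d$.*

*Proof.* For a set of faces $\mathcal B\subseteq\Delta$, put $\mathcal B_S=\mathcal B\cap F_S$ and $\mathcal B_{\le S}=\bigcup_{U\subseteq S}\mathcal B_U$. Let
$$\nu_S:\mathbb Z^{\mathcal B_{\le S}}\to\mathbb Z^{F_S}$$
send $\sigma$ to the indicator function of $\{\eta\in F_S:\eta\supseteq\sigma\}$. Call $\mathcal B$ *basic* if every $\nu_S$ is invertible over $\mathbb Q$.

Pulling back along the surjection $F\to F_S$ identifies $\mathbb Q^{F_S}$ with a subspace $C_S$ of $\mathbb Q^F$. Under this identification, $\nu_S$ is a restriction of $\nu_{[r]}$.

*Step 1: the top coefficient.* By the Cauchy–Binet formula,
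$$\det G(t)[F]=\sum_{|\mathcal B|=|F|}(\det\nu_{[r]})^2\prod_{\sigma\in\mathcal B}\frac{t^{\,r-|\sigma|}}{x^\sigma}.$$
Suppose that $\det\nu_{[r]}\ne0$. Then every $\nu_S$ is injective, so the exponent of $t$ in this term is
$$\sum_q|\mathcal B_{\le[r]\setminus q}|\le\sum_q|F_{[r]\setminus q}|=|R(F)| .$$
Equality holds exactly when every $\nu_{[r]\setminus q}$ is onto over $\mathbb Q$. In that case, for $S\neq[r]$,
$$C_S\subseteq\bigcap_{q\notin S}C_{[r]\setminus q}=\bigcap_{q\notin S}\operatorname{im}_{\mathbb Q}\nu_{[r]\setminus q}=\operatorname{im}_{\mathbb Q}\nu_S ,$$
where the last step uses the injectivity of $\nu_{[r]}$. So equality holds exactly for basic sets, and
$$\Theta(F)=\prod_{\alpha\in F}x^\alpha\sum_{\mathcal B\text{ basic}}(\det\nu_{[r]})^2\prod_{\sigma\in\mathcal B}\frac1{x^\sigma}. \tag{4}$$

*Step 2: basic sets are tuples of trees.* Let $\mathcal B$ be arbitrary, fix $S$, and put $T_S=\Delta_S\setminus\mathcal B_S$. The augmented cochain complex of $\Delta_S$ is $C^\bullet=\bigoplus_{U\subseteq S}\mathbb Z^{F_U}$, with the summand $U$ in degree $|U|-1$. Its differential from $U$ to $U\cup q$ is the pullback multiplied by $(-1)^{|U\cap[q-1]|}$.

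Define $E^\bullet=\bigoplus_{U\subseteq S}\mathbb Z^{\mathcal B_{\le U}}$ in the same way, with inclusions in place of pullbacks. The maps $\nu_U$ form a cochain map $\nu:E^\bullet\to C^\bullet$.

Both complexes contain $\mathbb Z^{\mathcal B_S}$ as a subcomplex in the top degree, and $\nu$ is the identity on it. The quotient of $C^\bullet$ by this subcomplex is the augmented cochain complex of $T_S$.

The quotient of $E^\bullet$ has one direct summand for each $\sigma\in\mathcal B_{\le S}\setminus\mathcal B_S$. Up to signs and a shift, that summand is the augmented cochain complex of the simplex on the nonempty set $S\setminus\operatorname{col}\sigma$, so it is exact. Therefore
$$H^i(\operatorname{Cone}\nu)\cong\tilde H^i(T_S). \tag{5}$$

If $\nu_U$ is invertible over $\mathbb Q$ for all $U\subsetneq S$, then the rational cohomology of the cone consists of the kernel and cokernel of $\nu_S$. By induction on $|S|$, the set $\mathcal B$ is basic if and only if every $T_S$ is $\mathbb Q$-acyclic.

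For basic $\mathcal B$, the cone has the same cohomology as $\operatorname{coker}\nu$, which is a complex of finite groups. Take alternating products of orders in (5), using $\tilde H^i(T_S)\cong\tilde H_{i-1}(T_S)$. This gives
$$\prod_{U\subseteq S}|\det\nu_U|^{(-1)^{|S|-|U|}}=\prod_i|\tilde H^i(T_S)|^{(-1)^{|S|-1-i}}=\operatorname{tor}(T_S).$$
By Möbius inversion, $|\det\nu_{[r]}|=\prod_S\operatorname{tor}(T_S)$. The complexes $T_S$ can be chosen independently of one another, so the sum in (4) factors. This proves (a).

*Step 3: proof of (b).* If a basic set exists, then $\Delta_S$ is obtained from the $\mathbb Q$-acyclic complex $T_S$ by adding $|\mathcal B_S|$ top faces. Hence $\dim Z_S(F)=|\mathcal B_S|$, and $\dim Z(F)=|\mathcal B|=|F|$.

Conversely, $\dim Z_S(F)$ is the codimension of $\sum_{q\in S}C_{S\setminus q}$ in $C_S$. Choose a set $\mathcal B_S\subseteq F_S$ of this size whose indicator functions span the quotient. By induction on $|S|$, every $\nu_S$ is onto over $\mathbb Q$. If $\dim Z(F)=|F|$, then $\nu_{[r]}$ is also injective, and so are its restrictions. Thus $\mathcal B$ is basic.

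*Step 4: proof of (c).* All the numbers $(\det\nu_{[r]})^2$ in (4) are positive integers. So some basic set has $\det\nu_{[r]}=\pm1$. Each $\nu_U$ is then a square matrix that is injective modulo every prime, hence unimodular. By (5), $T_{[r]}$ is acyclic over $\mathbb Z$. Adding top faces creates no homology below the top degree. ∎

By (a), inequality (3) is equivalent to
$$\Theta(F)\le\prod_{\rho\in R(F)}D(\rho), \tag{6}$$
with the same equality cases.

## 3. Proof of the inequality

**Lemma 2.** *Let $K$ be a finite set. For $I\subseteq K$, let $W_I$ be subspaces of a Euclidean space with $\dim W_I=|I|$ and with $W_I\subseteq W_J$ whenever $I\subseteq J$. Let $Q_I$ be the orthogonal projection onto $W_I$.*

*Let $(L_y)$ be a finite family of subsets covering $K$, with weights $x_y>0$. Put $D_\rho=\sum_{y:\rho\in L_y}x_y$, and regard $M=\sum_yx_yQ_{L_y}$ as an operator on $W_K$. Then*
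$$\det(1+tM)\le\prod_{\rho\in K}(1+tD_\rho)\quad(t\ge0),\qquad\det M\le\prod_{\rho\in K}D_\rho .$$
*Equality holds in the second inequality if and only if $Q_{L_y}Q_{L_z}=Q_{L_y\cap L_z}$ for all $y,z$.*

*Proof.* The operators $P=Q_I-Q_{I\cap J}$ and $P'=Q_J-Q_{I\cap J}$ are orthogonal projections, and $PP'=Q_IQ_J-Q_{I\cap J}$. Since $\operatorname{tr}(PP')=\|PP'\|^2$ in the Frobenius norm,
$$\operatorname{tr}(Q_IQ_J)=|I\cap J|+\|Q_IQ_J-Q_{I\cap J}\|^2. \tag{7}$$
Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $M$. By Ky Fan's maximum principle and (7), every $I\subseteq K$ satisfies
$$\lambda_1+\dots+\lambda_{|I|}\ge\operatorname{tr}(Q_IM)\ge\sum_yx_y|I\cap L_y|=\sum_{\rho\in I}D_\rho ,$$
with equality for $I=K$. So $\lambda$ majorizes $(D_\rho)$. Both inequalities now follow from Karamata's inequality and the concavity of the logarithm.

By strict concavity, $\det M=\prod D_\rho$ if and only if $\lambda$ is a rearrangement of $(D_\rho)$. By strict convexity of the square, this happens if and only if $\sum\lambda_i^2=\sum D_\rho^2$. Finally, (7) gives
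$$\sum_i\lambda_i^2-\sum_\rho D_\rho^2=\sum_{y,z}x_yx_z\|Q_{L_y}Q_{L_z}-Q_{L_y\cap L_z}\|^2 .\qquad∎$$

**The subspaces.** Let $r\ge1$ and $X=V_1\times\dots\times V_{r-1}$. Let $\mathcal E$ be the Euclidean space with orthogonal basis $e_\sigma$, for $\sigma\in\Delta(X)$, where $\|e_\sigma\|^2=1/x^\sigma$. Grade it by $|\sigma|$. For $t>0$ and $\alpha\in X$, put
$$\phi_t(\alpha)=\sum_{\sigma\subseteq\alpha}t^{(r-1-|\sigma|)/2}e_\sigma .$$
These vectors are linearly independent. Their Gram matrix is the matrix $G(t)$ for the first $r-1$ colors. For $I\subseteq X$, let $W_I(t)$ be the span of $\phi_t(I)$, with orthogonal projection $Q_I(t)$.

Let $W_I$ be the span of the lowest-degree homogeneous components of the nonzero vectors in $W_I(1)$. Let $Q_I$ be the orthogonal projection onto $W_I$.

Choose a basis of $W_I(1)$ adapted to the filtration by lowest degree. Its lowest components form a basis of $W_I$. The space $W_I(t)$ is obtained from $W_I(1)$ by scaling degree $j$ by $t^{-j/2}$. Consequently
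$$\dim W_I=|I|,\qquad Q_I(t)\to Q_I\quad(t\to\infty).$$
Both families $W_I(t)$ and $W_I$ are monotone in $I$, so Lemma 2 applies to both.

A vector $\sum w_\sigma e_\sigma\in W_I(1)$ is supported on $\Delta(I)$. It satisfies $\sum_{v\in V_q}w_{\eta\cup v}=w_\eta$ for $q\in[r-1]\setminus\operatorname{col}\eta$. Its lowest component therefore lies in $Z(I)$, regarded as a subspace of $\mathcal E$. Thus $W_I\subseteq Z(I)$, and Proposition 1(b) gives
$$W_I=\bigoplus_{S\subseteq[r-1]}Z_S(I)\qquad\text{whenever }\Theta(I)>0. \tag{8}$$
For $I=\emptyset$, both sides are zero.

**The recursion.** For $y\in V_r$, let $L_y=\{\alpha\in X:(\alpha,y)\in F\}$ be the link of $y$. Put $K=\bigcup_yL_y$. Let $\Phi_y$ be the matrix with columns $\phi_t(\alpha)$, for $\alpha\in L_y$, in orthonormal coordinates. Let $\Phi$ be the concatenation of the matrices $\Phi_y$. Then
$$G(t)[F]=A+t\,\Phi^{\mathsf T}\Phi,\qquad A=\bigoplus_yx_y^{-1}\Phi_y^{\mathsf T}\Phi_y .$$
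Moreover, $\Phi A^{-1}\Phi^{\mathsf T}=\sum_yx_yQ_{L_y}(t)$. Call this operator $M(t)$. Sylvester's determinant identity gives
$$g_F(t)=\det(1+tM(t))\prod_yg_{L_y}(t). \tag{9}$$

The ridges of $F$ are the elements of $K$ together with the sets $\rho\cup y$ for $\rho\in R(L_y)$. For $\rho\in K$, the weight $D(\rho)$ is the number $D_\rho$ of Lemma 2. For $\rho\in R(L_y)$, the weight $D(\rho\cup y)$ in $F$ equals $D(\rho)$ in $L_y$.

The operator $M(t)$ is symmetric and vanishes on $W_K(t)^\perp$. Hence
$$t^{-|K|}\det(1+tM(t))=\det\big(1-Q_K(t)+t^{-1}Q_K(t)+M(t)\big).$$
Divide (9) by $t^{|R(F)|}$ and let $t\to\infty$. We obtain
$$\Theta(F)=\det\big(M|_{W_K}\big)\prod_y\Theta(L_y),\qquad M=\sum_yx_yQ_{L_y}. \tag{10}$$
All factors are nonnegative. Lemma 2 and induction on $r$ now prove (6), and hence (3). The same induction applied to (9) gives
$$g_F(t)\le\prod_{\rho\in R(F)}(1+tD(\rho))\qquad(t>0). \tag{11}$$

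## 4. The equality case

Fix positive weights, and call $F$ *tight* if equality holds in (6). The empty set is tight. Tightness is unaffected by reordering the colors or by adding unused vertices, so we may assume that $|V_q|\ge2$ for all $q$.

By (10), (6) and Lemma 2,
$$F\text{ is tight}\iff\text{every }L_y\text{ is tight and }Q_{L_y}Q_{L_z}=Q_{L_y\cap L_z}\text{ for all }y,z\in V_r. \tag{12}$$
Each condition on the right involves at most two links. Hence $F$ is tight if and only if $F\cap(X\times B_r)$ is tight for every $B_r\subseteq V_r$ with $|B_r|\le2$. Applying this to each color in turn, we get
$$F\text{ is tight}\iff F\cap B\text{ is tight for every cube }B. \tag{13}$$

**Lemma 3.** *Suppose $F\subseteq X\times\{y,z\}$ with $y\ne z$. Then $F$ is tight if and only if the following three conditions hold:*

*(i) $\Theta(F)>0$;*

*(ii) $L_y$ and $L_z$ are tight;*

*(iii) for each $S\subseteq[r-1]$, the orthogonal projections onto $Z_S(L_y)$ and $Z_S(L_z)$ commute.*

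*Proof.* If (ii) holds, then (8) shows that (iii) is equivalent to $Q_{L_y}Q_{L_z}=Q_{L_z}Q_{L_y}$. So a tight set satisfies all three conditions, by (12).

Conversely, (i) and (10) show that $M$ is invertible on $W_K$. Thus $W_{L_y}+W_{L_z}=W_K$, and
$$\dim(W_{L_y}\cap W_{L_z})=|L_y|+|L_z|-|K|=|L_y\cap L_z| .$$
The intersection therefore equals $W_{L_y\cap L_z}$. The product of two commuting orthogonal projections is the projection onto the intersection of their images. So $F$ is tight by (12). ∎

**Lemma 4.** *A subset $F$ of a cube $B$ is tight if and only if it shatters exactly $|F|$ sets.*

*Proof.* We may assume $F\neq\emptyset$. The space $Z_S(B)$ has dimension $\prod_{q\in S}(|B_q|-1)\le1$. When it is nonzero, it is spanned by a vector with $2^{|S|}$ entries, each equal to $\pm1$. So $\dim Z_S(F)$ is $1$ if $F$ shatters $S$, and is $0$ otherwise. By Proposition 1(b), $F$ shatters exactly $|F|$ sets if and only if $\Theta(F)>0$.

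Tightness implies $\Theta(F)>0$. We prove the converse by induction on $r$, the case $r=0$ being trivial. If $\Theta(F)>0$, then (10) shows that both links have positive $\Theta$, so they are tight. Condition (iii) of Lemma 3 holds because both spaces lie in $Z_S(B)$, which has dimension at most one. Hence $F$ is tight. ∎

By (13) and Lemma 4, $F$ is tight if and only if it is ample. **This completes the proof of Theorem A.**

## 5. The product formula

**Lemma 5.** *If $F$ is ample, then so is every $F_S$.*

*Proof.* We use induction on $r$, the case $r\le1$ being trivial. By symmetry and iteration, it suffices to show that $F'=F_{[r]\setminus1}$ is tight. Restricting the last color commutes with forgetting the first. By (12), we may therefore assume that $\emptyset\ne F\subseteq X\times\{y,z\}$.

We check the conditions of Lemma 3 for $F'$. Condition (i) follows from Proposition 1(a), since every $\tau(\Delta_S)$ is positive. The links of $F'$ are projections of the links of $F$, so (ii) holds by induction. The conditions (iii) for $F'$ are the conditions (iii) for $F$ with $1\notin S$. ∎

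**Proof of Theorem B.** Put $m_S=\prod_{\sigma\in F_S}x^\sigma$ and
$$p_S=m_S^{-1}\prod_{q\in S}\ \prod_{\sigma\in F_{S\setminus q}}D_q(\sigma).$$
The definition of $\Pi$ says that $\Pi(\Delta_S)/m_S=\prod_{U\subseteq S}p_U^{(-1)^{|S|-|U|}}$. By Möbius inversion, $\prod_S\Pi(\Delta_S)=p_{[r]}\prod_Sm_S$, which is the right side of (3). Theorem A applied to $F_S$ therefore reads
$$\prod_{U\subseteq S}\frac{\tau(\Delta_U)}{\Pi(\Delta_U)}\le1,\qquad\text{with equality if and only if }F_S\text{ is ample}.$$
Lemma 5 and induction on $|S|$ give parts 2 and 3.

If $F$ is ample, then $\Theta(F)=\prod_\rho D(\rho)$ for all positive weights, hence identically. The lexicographically leading coefficient of this product is $1$. By Proposition 1(c), $\tilde H_i(\Delta)=0$ for $i<d$. Thus $\hat k(\Delta)=\tau(\Delta)=\Pi(\Delta)$, which is part 1. ∎

**Recovering (1).** Let $F$ be color-shifted. The faces missing the color $q$ are partitioned into the Boolean intervals $[\rho\setminus O,\rho]$, for $\rho\in F_{[r]\setminus q}$. The function $D_q$ is constant on each interval, so its exponents in $\Pi$ cancel unless $\rho\cap O=\emptyset$.

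Similarly, the faces containing $v$ are partitioned into the intervals $[\alpha\setminus(O\setminus\{v\}),\alpha]$, for $v\in\alpha\in F$. With $\alpha$ itself omitted, such an interval contributes $1$ to the exponent of $x_v$ if $\alpha$ meets $O\setminus\{v\}$, and $0$ otherwise. This gives (1).

**Example: order-preserving maps.** Let $P$ be a poset on $[r]$, and let $F\subseteq[n]^r$ be the set of order-preserving maps $P\to[n]$. We claim that $F$ is ample.

Give a cube $B$ increasing $0/1$ coordinates $\epsilon_q$. On $B$, each constraint $i_p\le i_q$ is vacuous, is unsatisfiable, fixes some coordinates, or reads $\epsilon_p\le\epsilon_q$. So a nonempty $F\cap B$, after its constant coordinates are deleted, is the family of up-sets of a poset. Such a family shatters exactly the antichains, and antichains are in bijection with up-sets. This proves the claim.

Now take $P$ to be a chain, so that $F=\{1\le i_1\le\dots\le i_r\le n\}$. For $r\ge3$ and $n\ge2$, this set is not color-shifted under any ordering of the vertices. Indeed, the ridges $(1,*,1,\dots,1)$ and $(n,*,n,\dots,n)$ have disjoint sets of completions.

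For a face $\sigma$ missing the color $q$, we have $D_q(\sigma)=x_{q,a}+\dots+x_{q,b}$. Here $a$ is the last entry before position $q$ (or $1$ if there is none), and $b$ is the first entry after it (or $n$). Each other position is either absent, with sign $-1$, or present with a nonnegative increment. Its signed generating function is thus $-1+\frac1{1-z}=\frac z{1-z}$. For $a<b$, the exponent of $x_{q,a}+\dots+x_{q,b}$ in $\hat k(\Delta)$ is therefore
$$[z^{a-1}]\Big(\frac z{1-z}\Big)^{q-1}\cdot[z^{n-b}]\Big(\frac z{1-z}\Big)^{r-q}.$$
In particular, for $r\ge2$,
$$k(\Delta)=\prod_{j=2}^{n-r+1}j^{\,r\binom{n-j-1}{r-2}} .$$

**Remark.** The hypothesis in Theorem B(3) cannot be dropped. The strip of five triangles $\{i,i+1,i+2\}$, $1\le i\le5$, colored modulo $3$, is shellable and has $k=1$. With unit weights, however, $\Pi=2^4\cdot12/2^8=3/4$. So $\Pi$ alone is not an upper bound in general, which is why (3) involves all color-selected subcomplexes.

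## 6. Complexes of arbitrary type

Let $V_q=\{v_{q,1},\dots,v_{q,n_q}\}$, with weights $x_{q,j}$, and put $D_{q,j}=x_{q,1}+\dots+x_{q,j}$. Call $v_{q,1}$ the *root* of color $q$. A complex has *type* $(a_1,\dots,a_r)$ if every facet has exactly $a_q\ge1$ vertices in $V_q$.

Following Babson and Novik [BN], such a complex is *color-shifted* if replacing a vertex of a facet by a smaller vertex of the same color, not already in the facet, always gives a facet. Call it *rooted* if this holds whenever the smaller vertex is the root. Let $\Gamma$ be the set of facets containing no root, and let $\Lambda$ be the set of all other facets.

**Theorem C.** *Every rooted complex $\Delta$ of type $(a_1,\dots,a_r)$ satisfies*
$$\hat k(\Delta)\ \ge\ \prod_{\alpha\in\Lambda}x^\alpha\ \prod_{\gamma\in\Gamma}\ \prod_{v_{q,j}\in\gamma}\frac{D_{q,j}}{D_{q,j-1}} .$$
*Equality holds if and only if $\Gamma$ is color-shifted on the non-root vertices. In particular, equality holds for every color-shifted complex of any type.*

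For color-shifted complexes of types $(1,\dots,1)$ and $(d+1)$, this gives Theorems 5.2 and 6.2 of [DKLM], and hence both enumeration formulas of that paper.

*Proof.* We first show that $\Delta\setminus\Gamma$ is acyclic over $\mathbb Z$. For a face $\sigma\notin\Gamma$, let $q(\sigma)$ be the least $q$ such that $\sigma$ has fewer than $a_q$ non-root vertices of color $q$. The faces with $q(\sigma)\le q$ form an increasing sequence of subcomplexes. Since $\Delta$ is rooted, the faces with $q(\sigma)=q$ are closed under adding or removing $v_{q,1}$. Coning with $v_{q,1}$ therefore contracts the $q$th quotient chain complex, which proves acyclicity.

It follows that $\tilde H_i(\Delta)=0$ for $i<d=\dim\Delta$. It also follows that the cycle lattice $\tilde H_d(\Delta)$ projects isomorphically onto $\mathbb Z^\Gamma$.

Regard chains as elements of the exterior algebra on orthogonal vectors $e_{q,j}$ with $\|e_{q,j}\|^2=1/x_{q,j}$. For $\gamma\in\Gamma$, put
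$$z_\gamma=\bigwedge_{v_{q,j}\in\gamma}(e_{q,j}-e_{q,1}).$$
This is a cycle of $\Delta$ whose only root-free term is $\gamma$. So the $z_\gamma$ form a basis of the cycle lattice.

Let $\mathcal B$ be a set of $|\Gamma|$ facets, and put $T=\Delta\setminus\mathcal B$. There is an exact sequence
$$0\to\tilde H_d(T)\to\tilde H_d(\Delta)\to\mathbb Z^{\mathcal B}\to\tilde H_{d-1}(T)\to0 .$$
It shows that the $\mathcal B$-minor of $(z_\gamma)$ is $\pm|\tilde H_{d-1}(T)|$ if $T$ is a spanning tree, and $0$ otherwise. By Cauchy–Binet,
$$\hat k(\Delta)=\det\big(\langle z_\gamma,z_{\gamma'}\rangle\big)_{\gamma,\gamma'\in\Gamma}\ \prod_{\alpha\in\Lambda\cup\Gamma}x^\alpha. \tag{14}$$

Now orthogonalize within each color, suppressing the index $q$. For $j\ge2$, the vectors $w_j=e_j-D_{j-1}^{-1}\sum_{i<j}x_ie_i$ are mutually orthogonal, and
$$\|w_j\|^2=\frac{D_j}{x_jD_{j-1}},\qquad e_j-e_1=w_j+\sum_{1<i<j}\frac{x_i}{D_i}\,w_i .$$
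Hence $z_\gamma=\sum_\eta N_{\eta\gamma}w_\eta$, where $\eta$ runs over the root-free sets of the given type and $w_\eta$ is the corresponding wedge product. We have $N_{\gamma\gamma}=1$, and $N_{\eta\gamma}=0$ unless $\eta\le\gamma$ componentwise in each color.

By Cauchy–Binet again, the determinant in (14) equals
$$\sum_{|H|=|\Gamma|}\det(N[H,\Gamma])^2\prod_{\eta\in H}\|w_\eta\|^2 .$$
The matrix $N[\Gamma,\Gamma]$ is unitriangular, so the term $H=\Gamma$ gives the stated bound. The other terms all vanish if and only if $N_{\eta\gamma}=0$ for all $\gamma\in\Gamma$ and $\eta\notin\Gamma$.

This condition holds if $\Gamma$ is color-shifted on the non-root vertices. Otherwise, some root-free $\eta\notin\Gamma$ is obtained from some $\gamma\in\Gamma$ by replacing $v_{q,j}$ with $v_{q,j-1}$. Then $N_{\eta\gamma}=x_{q,j-1}/D_{q,j-1}\ne0$, and the inequality is strict. ∎

**Corollary D.** *Let $\Delta$ be any pure balanced complex, and choose any root in each color. Let $\Gamma$ be the set of facets containing no root, and let $\deg_\Gamma\rho$ count the members of $\Gamma$ containing $\rho$. Then*
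$$k(\Delta)\le\prod_{\rho\in R(\Gamma)}(1+\deg_\Gamma\rho).$$

By (1), equality holds for color-shifted complexes with the least vertices as roots.

*Proof.* Let $\Delta^+$ be the smallest rooted complex containing $\Delta$. It has the same root-free facets. Choose a set $J$ of new facets whose boundaries form a rational basis of $\operatorname{im}\partial_{\Delta^+}/\operatorname{im}\partial_\Delta$. Adding $J$ and the new lower-dimensional faces maps the spanning trees of $\Delta$ injectively to spanning trees of $\Delta^+$.

The torsion order of a tree is the greatest common divisor of the maximal minors of its top boundary matrix. By Laplace expansion, the torsion order of a tree divides that of its image. So $k(\Delta)\le k(\Delta^+)$.

With unit weights, $\langle z_\gamma,z_{\gamma'}\rangle=\prod_q(1+\delta_{\gamma_q\gamma'_q})$. Thus (14) gives $k(\Delta^+)=g_\Gamma(1)$, and (11) completes the proof. ∎
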